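\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\point}[1][]{\subsection{#1}}
\newcommand{\subpoint}[1][]{\subsubsection{#1}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}
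\newcommand{\ph}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title{Computing difference Galois groups of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give an algorithm that finds all algebraic relations among the solutions
  of a linear differential system over \(\Qb(x)\) and their transforms under
  the iterates of a rational map. Equivalently, it computes the difference
  Galois group of Di Vizio, Hardouin and Wibmer. The system and the map are
  arbitrary; the shift, \(q\)-dilations and Mahler operators are special
  cases.

  The difficulty is to recognise when no new relations of higher order will
  appear. We do this with a normal subgroup of the Galois group that is built
  from formal local data, and whose quotient we prove to be of finite type.
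\end{abstract}
\maketitle

\section*{Introduction}
This paper solves the direct problem in the difference Galois theory of linear
differential equations over \(\Qb(x)\), for difference operators that act on
the variable. Let \(Y(x)\) be a fundamental matrix of a system \(Y'=AY\) with
rational coefficients, and let \(\ph\) be a rational function, such as
\(x+1\), \(qx\) or \(x^d\). The problem is to determine the algebraic
relations among the entries of the infinitely many matrices
\begin{equation*}
  Y(x),\quad Y(\ph(x)),\quad Y(\ph(\ph(x))),\quad\dots
\end{equation*}
We show that a finite set of relations from which all others follow can be
computed from \(A\) and \(\ph\) (Theorem~\ref{thm:main}).

The relations among the entries of \(Y\) alone are governed by the
differential Galois group. Hrushovski~\cite{Hr} showed that this group is
computable (see also~\cite{Fe}). The relations among all the matrices above
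are governed by a group defined by difference equations, introduced by
Di Vizio, Hardouin and Wibmer~\cite{DHW1}. By a theorem of Wibmer~\cite{Wi},
finitely many equations suffice to define it, but the proof gives no bound on
their order. Hrushovski's algorithm produces the relations of any given order.
The question is therefore when to stop.

Earlier work treats particular classes of systems. In~\cite{DHW2} there are
criteria for the existence of relations for first order equations and for
systems with an almost simple Galois group. Sch\"afke and Singer~\cite{SS}
classify, for the three classical operators, the systems that are compatible
with a linear difference system; see also~\cite{AS}. The inverse problem is
studied in~\cite{BW}. In the parallel theory with a differential parameter,
the algorithms of~\cite{MOS1,MOS2} apply under hypotheses on the group. We know
of no earlier algorithm for the difference Galois group that applies to all
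systems, even for the shift.

The new results are in Sections~\ref{stop}--\ref{alg}. The differential Galois
group \(\Gg\) of all the transforms together is a group of sequences of
matrices, stable under the shift of sequences. In Section~\ref{stop} we
construct a normal subgroup \(R\) of \(\Gg\), whose elements remain in \(R\)
when the identity matrix is placed in front of them. Such elements obstruct
new relations in all higher orders at once. In Section~\ref{fin} we prove that
\(\Gg/R\) is of finite type, which says that there are enough of them. In
Section~\ref{alg} we check that the resulting test is effective.

Several ingredients are borrowed. The finiteness lemmas of Section~\ref{gal}
are due to Wibmer~\cite{Wi}, and follow a pattern known for compact group
shifts~\cite{KS}. The stopping test is close in spirit to controllability of
group codes~\cite{FT}. Looking at the outermost singularity in an orbit is a
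classical device in difference algebra, and the orbifold argument
in~\ref{fin:orb} is standard in complex dynamics~\cite{Mi}.

The result has three limitations. The operator fixes the constants, so
operators that move a parameter of the equation are not treated. We prove
termination, but no bound on the running time. Finally, for a prescribed
analytic solution the coefficients of the relations may be transcendental
numbers. We then obtain the order of the relations and all the transcendence
degrees, but not these numbers (Remark~\ref{rem:complex}).

Section~\ref{gal} recalls the Galois theory and states the theorem.
Section~\ref{loc} recalls the formal local theory. Our reference for
differential Galois theory is~\cite{PS}.

\point[Questions]
The proof leaves the following questions open.

\subpoint
Is there an explicit bound for the order of the relations, in terms of the
size of the system and of its singularities and formal invariants? By
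Example~\ref{ex:log}, the size and the degrees of the coefficients do not
suffice.

\subpoint
Does the theorem hold for several commuting maps, such as \(x+1\) and
\(x+\sqrt2\)? The test of Proposition~\ref{prop:test} uses the linear order on
the iterates.

\section{Difference Galois groups}\label{gal}
In this section we fix notation, recall two finiteness lemmas with their short
proofs, and state the main theorem. Algebraic and pro-algebraic groups are
affine, and are identified with their points. A pro-algebraic group is called
\emph{algebraic} if it is of finite type.

\point[Basic terminology]
Let \(k=\Qb\), \(K=k(x)\) and \(\delta=d/dx\). We fix a non-constant
\(\ph\in K\) of degree \(d\), and write \(\ph^n\) for its iterates. The
endomorphism \(\sigma(f)=f\circ\ph\) of \(K\) satisfies
\begin{equation}\label{eq:chain}
  \delta\sigma=\ph'\sigma\delta .
\end{equation}
We also fix an \(m\times m\) matrix \(A\) over \(K\). A
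\emph{\(\sigma\)-Picard--Vessiot extension} for \(A\) is a field
\(L\supseteq K\), with extensions of \(\delta\) and \(\sigma\)
satisfying~\eqref{eq:chain}, whose field of \(\delta\)-constants is \(k\), and
which is generated over \(K\) by the entries of the matrices \(\sigma^nY\),
\(n\ge0\), for some \(Y\in\GL_m(L)\) with \(\delta Y=AY\). Such extensions
exist (\cite{DHW1}, or~\ref{alg:ideal} below). We fix \(L\) and \(Y\).

Put \(A_0=A\) and \(A_{n+1}=\ph'\sigma(A_n)\). Then \(\sigma^nY\) is a
fundamental matrix for \(A_n\). If \(M_n\) is the differential module of
\(A_n\), then \(M_{n+1}=\ph^*M_n\), and \(L_n=K(Y,\dots,\sigma^nY)\) is a
Picard--Vessiot field for \(M_0\oplus\dots\oplus M_n\).

Let \(P_n\) be the coordinate ring of \(\GL_m^{n+1}\) over \(K\), with
matrices of variables \(Z_0,\dots,Z_n\). We set \(\delta Z_i=A_iZ_i\) and
\(\sigma Z_i=Z_{i+1}\). The kernel \(\pp_n\) of the map \(P_n\to L_n\),
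\(Z_i\mapsto\sigma^iY\), is a maximal \(\delta\)-ideal. It consists of the
\emph{relations of order at most \(n\)}. We put \(\pp=\bigcup_n\pp_n\).

\point[The group of sequences]
Let \(G_n\subseteq\GL_m^{n+1}\) be the differential Galois group of
\(L_n/K\), let \(G_{-1}=1\), and let \(\Gg=\varprojlim G_n\) be the
differential Galois group of \(L/K\). An element \(g\in\Gg\) is the sequence
\((g_n)\) defined by \(g(\sigma^nY)=(\sigma^nY)g_n\). The
\emph{\(\sigma\)-Galois group} of~\cite{DHW1} is the difference algebraic
subgroup of \(\GL_m\) defined by the conditions
\((g,\sigma g,\dots,\sigma^ng)\in G_n\) for all \(n\).

Every \(g\in\Gg\) preserves \(\sigma L\), and \(\tau(g)=\sigma^{-1}g\sigma\)
is again in \(\Gg\). In coordinates,
\begin{equation*}
  \tau(g_0,g_1,g_2,\dots)=(g_1,g_2,\dots).
\end{equation*}
We also write \(\tau\) for the induced maps \(G_{n+1}\to G_n\). If \(d=1\),
then \(\sigma L\) is a Picard--Vessiot subextension of \(L/K\), so \(\tau\) is
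surjective.

Let \(\Cc\) be the Tannakian category of differential modules generated by all
the \(M_n\). Taking solutions in \(L\) identifies \(\Cc\) with \(\Rep\Gg\). The
functor \(\ph^*\) then becomes composition with \(\tau\).

\point[The memory]
Let
\begin{equation*}
  V_n=\{g\in\GL_m:(1,\dots,1,g)\in G_n\},
\end{equation*}
a copy of the kernel of the projection \(G_n\to G_{n-1}\). Applying \(\tau\)
shows that \(V_{n+1}\subseteq V_n\). The \emph{memory} \(N\) is the least
integer such that \(V_n=V_N\) for all \(n\ge N\). The dimension and the number
of components of \(V_n\) depend only on the modules \(M_i\). Hence \(N\)
depends only on \(A\) and \(\ph\).

\begin{lemma}\label{lem:markov}
  For \(n\ge0\), the following are equivalent.
  \begin{enumerate}
    \item \(n\ge N\).
    \item \(\Gg\) consists of all sequences in which every block of \(n+1\)
      consecutive terms lies in \(G_n\).
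    \item The ideal \(\pp\) is generated by \(\bigcup_{i\ge0}\sigma^i\pp_n\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For \(j\ge n\), let \(H_j\subseteq\GL_m^{j+1}\) be the group of words all of
  whose blocks of length \(n+1\) lie in \(G_n\). Then \(G_j\subseteq H_j\) and
  \(G_n=H_n\). The projection \(H_{j+1}\to H_j\) has kernel \(V_n\). It is
  surjective, because the last block of a word extends to an element of
  \(G_{n+1}\). Thus \(G_j=H_j\) for all \(j\ge n\) if and only if \(V_j=V_n\)
  for all \(j\ge n\). This is the equivalence of (1) and (2).

  The substitution \(Z_i=(\sigma^iY)U_i\) identifies \(L\otimes_KP_j\) with
  \(L\otimes_kk[\GL_m^{j+1}]\). By the torsor theorem~\cite[Ch.~1]{PS}, it
  identifies the extension of \(\pp_j\) with that of the ideal of \(G_j\). It
  commutes with \(\sigma\), if we put \(\sigma U_i=U_{i+1}\). So the ideal
  generated by the \(\sigma^i\pp_n\) corresponds to the group scheme defined by
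  the conditions in (2), which is reduced since the characteristic is \(0\).
  By faithful flatness of \(L/K\), (2) is equivalent to (3).
\end{proof}

\begin{lemma}\label{lem:dcc}
  The closed subgroups \(H\subseteq\GL_m^{\NN}\) with \(\tau H\subseteq H\)
  satisfy the descending chain condition.
\end{lemma}
\begin{proof}
  Let \(H\) be the intersection of a descending chain \(H^{(i)}\). The first
  paragraph of the previous proof applies to \(H\). Hence, for some \(n\), \(H\)
  consists of the sequences whose blocks lie in its projection to
  \(\GL_m^{n+1}\). The ideal of this projection is the union of the ideals of
  the projections of the \(H^{(i)}\). So some \(H^{(i)}\) has the same
  projection as \(H\), and then \(H^{(i)}\subseteq H\).
\end{proof}

\begin{example}\label{ex:log}
  Let \(\ph=x+1\), let \(r\ge1\) be an integer, and consider the system of
  size \(3\) satisfied by \(1\), \(\log x\) and \(\log(x+r)\). Then \(V_n\) has
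  dimension \(2\) for \(n<r\), and dimension \(1\) for \(n\ge r\). Thus
  \(N=r\), and the chain \(V_n\) can pause for an arbitrarily long time before
  it drops.
\end{example}

\begin{theorem}\label{thm:main}
  There is an algorithm which, given a square matrix \(A\) over \(\Qb(x)\) and
  a non-constant \(\ph\in\Qb(x)\), computes the following.
  \begin{enumerate}
    \item The memory \(N\).
    \item For some \(\sigma\)-Picard--Vessiot extension for \(A\), finitely
      many relations which, with their images under the powers of \(\sigma\),
      generate \(\pp\).
    \item Finitely many difference equations that define the \(\sigma\)-Galois
      group of this extension.
  \end{enumerate}
\end{theorem}

In particular, the transcendence degree of \(L_n/K\) is known for all \(n\):
for \(n\ge N\) it is \(\dim G_N+(n-N)\dim V_N\). The proof of the theorem is
completed in~\ref{alg:proof}.

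\begin{remark}\label{rem:complex}
  Differential Galois groups are compatible with extension of the constants
  from \(k\) to \(\CC\), and Lemma~\ref{lem:markov} holds over \(\CC\) with the
  same proof. So the computed \(N\) and transcendence degrees are also those
  of every \(\sigma\)-Picard--Vessiot extension of \(\CC(x)\) for \(A\), such
  as one generated by meromorphic functions.
\end{remark}

\section{Formal local groups}\label{loc}
We recall the formal classification of linear differential equations
from~\cite[Chs.~3 and~10]{PS}, and describe its behaviour under \(\ph\).

\point[The universal field]\label{loc:univ}
Let \(s\in\PP^1(k)\), and let \(z\) be \(x-s\), or \(1/x\) if \(s=\infty\). Put
\begin{equation*}
  \Ee_s=\bigoplus_{r\in\QQ_{>0}}kz^{-r}.
\end{equation*}
The \emph{degree} of an element of \(\Ee_s\) is the largest \(r\) that occurs
in it, and the degree of \(0\) is \(0\). The universal Picard--Vessiot field
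\(\Uu_s\) of \(k((z))\) is generated over the Puiseux series by symbols
\(z^\alpha\) (\(\alpha\in k\)), \(\log z\) and \(e^\chi\) (\(\chi\in\Ee_s\)).
Its field of constants is \(k\), and its Galois group over \(k((z))\) is
\begin{equation*}
  I_s=T_s\rtimes\bigl(\Hom(k/\ZZ,k^\times)\times\Ga\bigr),\qquad
  T_s=\Hom(\Ee_s,k^\times).
\end{equation*}
The connected group \(T_s\) is the \emph{exponential torus}.

A system of size \(m\) has a fundamental matrix
\begin{equation}\label{eq:formal}
  \Phi(z)\,z^Je^{E(z)}
\end{equation}
over \(\Uu_s\). Here \(\Phi\) has entries in \(k((z^{1/m!}))\), \(J\) is
constant, and \(E\) is a diagonal matrix commuting with \(J\), with entries in
\(\Ee_s\cap k[z^{-1/m!}]\). The diagonal entries of \(E\) are the
\emph{exponential parts}. They are the weights of \(T_s\) on the solutions, and
their degrees are the \emph{slopes}. A module is \emph{regular} at \(s\) if
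\(T_s\) acts trivially on its solutions, and \emph{unramified} at \(s\) if
\(I_s\) does. The second condition says that the module extends to a connection
without a pole at \(s\).

\point[Places]
A \emph{place} above \(s\) is a differential \(K\)-embedding
\(\iota:L\to\Uu_s\). By uniqueness of Picard--Vessiot extensions, places above
\(s\) exist and form one orbit under \(\Gg\). Moreover, any differential
\(K\)-embedding of a Picard--Vessiot subextension into \(\Uu_s\) extends to a
place. A place defines a homomorphism
\begin{equation*}
  \iota^*:I_s\to\Gg,\qquad \gamma\mapsto\iota^{-1}\gamma\iota .
\end{equation*}

\begin{lemma}\label{lem:lift}
  Let \(\iota\) be a place above \(s\). There are a point \(s'\in\ph^{-1}(s)\),
  a place \(\iota'\) above \(s'\), and an isomorphism
  \(\theta:\Uu_s\to\Uu_{s'}\) extending \(f\mapsto f\circ\ph\) on \(k((z))\),
  such that \(\delta\theta=\ph'\theta\delta\) and
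  \begin{equation*}
    \tau(\iota'^*\gamma)=\iota^*(\theta^{-1}\gamma\theta)
    \qquad(\gamma\in I_{s'}).
  \end{equation*}
  Let \(e\) be the local degree of \(\ph\) at \(s'\). Then
  \(\theta^{-1}I_{s'}\theta\) is the subgroup of \(I_s\) that fixes
  \(z^{1/e}\), we have \(\theta^{-1}T_{s'}\theta=T_s\), and the induced
  isomorphism \(\Ee_s\to\Ee_{s'}\) multiplies degrees by \(e\).
\end{lemma}
\begin{proof}
  The embedding \(\iota\sigma^{-1}:\sigma L\to\Uu_s\) sends \(\ph(x)\) to
  \(x\). The element \(x\) is algebraic over \(\sigma K\), and \(\Uu_s\)
  contains the algebraic closure of \(k((z))\). So the embedding extends to the
  compositum \(K\sigma(L)\), sending \(x\) to a Puiseux series \(\eta\) with
  \(\ph(\eta)=x\). Let \(s'\) be the value of \(\eta\) at \(z=0\).

  The field \(k((z))(\eta)=k((z^{1/e}))\) is the completion of \(k(\eta)\) at
  \(s'\), and \(\Uu_s\), with the derivation \(d/d\eta\), is a universal
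  Picard--Vessiot field for it. This gives \(\theta\), with
  \(\theta(\eta)=x\), and the last sentence of the lemma. Composing with
  \(\theta\), we get a differential \(K\)-embedding of \(K\sigma(L)\) in
  \(\Uu_{s'}\). Extend it to a place \(\iota'\). Then
  \(\iota'\sigma=\theta\iota\), which implies the formula.
\end{proof}

\point[Fixed points]\label{loc:fixed}
Suppose that \(\ph=x+1\) and \(s=\infty\), or that \(\ph=qx\), where \(q\) is
not a root of unity, and \(s\in\{0,\infty\}\). We let \(\sigma\) act on
\(\Ee_s\) by substitution. In the first case, \(x^r\) is sent to the part of
\(x^r(1+1/x)^r\) of positive degree. In the second case \(\sigma z=\lambda z\)
with \(\lambda=q^{\pm1}\), and \(z^{-r}\) is sent to \(\lambda^{-r}z^{-r}\),
for a fixed compatible system of roots of \(\lambda\). After composing
\(\theta\) and \(\iota'\) with an element of \(I_s\), we may assume in
Lemma~\ref{lem:lift} that \(\theta\) induces \(\sigma\) on \(\Ee_s\).

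The exponential parts of \(M_n\) at \(s\) are the images under \(\sigma^n\) of
those of \(M_0\). We denote by \(\Lambda_s\) the subgroup of \(\Ee_s\)
generated by the exponential parts of all the \(M_n\), \(n\ge0\). For the
shift, an element of \(\Ee_s\) has a finite orbit if and only if its degree is
at most \(1\). For a dilation, only \(0\) has a finite orbit.

\section{A stopping test}\label{stop}
We first isolate the properties of a subgroup that make it possible to
recognise the memory, and then construct such a subgroup.

\point
Let \(R\) be a closed normal subgroup of \(\Gg\), with image \(R_n\) in
\(G_n\). Consider the following conditions.
\begin{enumerate}
  \item[(A)] If \((r_0,\dots,r_n)\in R_n\), then
    \((1,r_0,\dots,r_n)\in R_{n+1}\).
  \item[(B)] The group \(\Gg/R\) is algebraic.
\end{enumerate}
Note that (A) implies \(R\subseteq\tau R\).

\begin{prop}\label{prop:test}
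  Assume that \(R\) satisfies \textup{(A)} and \textup{(B)}. Then
  \begin{equation}\label{eq:test}
    \ker(G_n\to G_{n-1})\subseteq R_n
  \end{equation}
  holds for all large \(n\). Whenever it holds, \(n\ge N\).
\end{prop}
\begin{proof}
  By (B), the map \(\Gg\to\Gg/R\) factors through \(G_{n-1}\) for all large
  \(n\), and this gives~\eqref{eq:test}. Now assume~\eqref{eq:test}, and let
  \(g\in V_n\). Then \((1,\dots,1,g)\in R_n\). Applying (A) \(j\) times gives
  \(g\in V_{n+j}\).
\end{proof}

\point[Cases and notation]\label{stop:not}
If \(\ph\) is an automorphism of finite order, there are only finitely many
modules \(M_n\). Then \(\Gg\) is algebraic, and \(R=1\) satisfies (A) and (B).
Otherwise, after a M\"obius change of variable, we are in one of three cases:
the \emph{shift} \(\ph=x+1\), a \emph{dilation} \(\ph=qx\) with \(q\) not a
root of unity, or \(d\ge2\).

Let \(S\subseteq\PP^1(k)\) consist of \(0\), \(\infty\) and the poles of \(A\).
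Let \(C\) be the set of critical points of \(\ph\), and put
\begin{equation*}
  \Sigma=\bigcup_{n\ge0}\ph^{-n}(S),\qquad
  O=\bigcup_{n\ge1}\ph^n(S\cup C).
\end{equation*}
All objects of \(\Cc\) are unramified outside \(\Sigma\). The forward orbit of
any point meets \(\Sigma\) in a finite set, since an infinite orbit visits
\(S\) only finitely many times. In particular, \(O\cap\Sigma\) is finite. Let
\(a\) be the largest slope of \(M_0\) at any point.

When \(d=1\) and \(s\) is a fixed point of \(\ph\), let
\(\Omega_s\subseteq\Ee_s\) be the finite set of differences of exponential
parts of \(M_0\) at \(s\), including \(0\). Put
\begin{equation*}
  \Omega_s^-=\bigcup_{j\ge1}\sigma^{-j}\Omega_s .
\end{equation*}

For a dilation we need one more object. Let \(s\) and \(\lambda\) be as
in~\ref{loc:fixed}. Choose an integer \(D\ge1\) such that \(Du\) is an
algebraic integer for every coefficient \(u\) of an exponential part of \(M_0\)
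at \(s\). Let \(\Ee_s^\flat\) be the subgroup of elements of \(\Ee_s\) all of
whose coefficients \(u\) satisfy \(|Du|_v\le1\), for every non-archimedean
absolute value \(v\) of \(k\) with \(|\lambda|_v\le1\). It contains the
exponential parts of \(M_0\), and
\(\sigma^{-1}\Ee_s^\flat\subseteq\Ee_s^\flat\).

\begin{defn}\label{def:R}
  Let \(R_n\) be the closed subgroup of \(G_n\) generated by the following
  subgroups. In each item, \(\iota\) runs through all places above \(s\), and
  \(\iota^*\) is followed by the projection to \(G_n\).
  \begin{enumerate}
    \item In all cases: the groups \(\iota^*I_s\), for \(s\notin O\).
    \item If \(d\ge2\): for every \(s\), the image under \(\iota^*\) of the
      subgroup of \(T_s\) that is trivial on the elements of degree at most
      \(a\).
    \item If \(d=1\): for every fixed point \(s\), the groups \(\exp(k\xi)\),
      where \(\xi\in\Lie G_n\) is a weight vector for \(\iota^*T_s\) whose
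      weight is not in \(\Omega_s^-\).
    \item If \(\ph\) is a dilation: for \(s\in\{0,\infty\}\), the image under
      \(\iota^*\) of the subgroup of \(T_s\) that is trivial on
      \(\Ee_s^\flat\).
  \end{enumerate}
\end{defn}

The vectors in (3) are nilpotent, since their weights are non-zero. The family
of generators is stable under conjugation, so \(R_n\) is normal. The projection
\(G_{n+1}\to G_n\) is surjective on each weight space of the Lie algebras, and
therefore maps \(R_{n+1}\) onto \(R_n\). We put \(R=\varprojlim R_n\).

\begin{prop}\label{prop:A}
  The group \(R\) satisfies \textup{(A)}.
\end{prop}
\begin{proof}
  The image under \(\tau\) of \(\{r\in R_{n+1}:r_0=1\}\) is a closed subgroup
  of \(G_n\). It suffices to show that it contains each generator of \(R_n\).
  Take a generator attached to a place \(\iota\) above \(s\), and let \(s'\),
  \(\iota'\) and \(e\) be given by Lemma~\ref{lem:lift}.

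  (1) Since \(s\notin O\), we have \(s'\notin O\cup S\cup C\). So \(e=1\), and
  \(\tau\) maps \(\iota'^*I_{s'}\) onto \(\iota^*I_s\). The first of these
  groups is again of type (1), and it acts trivially on \(L_0\) because
  \(s'\notin S\).

  (2) The corresponding subgroup of \(T_{s'}\) is trivial on the elements of
  degree at most \(ea\), hence on those of degree at most \(a\). Its image
  under \(\iota'^*\) therefore lies in \(R\) and acts trivially on \(L_0\).

  (3) Here \(s'=s\), and \(\tau:G_{n+1}\to G_n\) is surjective. If \(\xi\) has
  weight \(\chi\notin\Omega_s^-\), it lifts to a vector \(\xi'\in\Lie G_{n+1}\)
  of weight \(\sigma\chi\) for \(\iota'^*T_s\). We have
  \(\sigma\chi\notin\sigma\Omega_s^-=\Omega_s\cup\Omega_s^-\). Since
  \(\sigma\chi\notin\Omega_s^-\), the group \(\exp(k\xi')\) lies in
  \(R_{n+1}\). Since \(\Omega_s\) is the set of weights on the factor of index
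  \(0\) in \(\Lie\GL_m^{n+1}\), the component \(\xi'_0\) is zero.

  (4) The corresponding subgroup of \(T_s\) is trivial on
  \(\sigma\Ee_s^\flat\). This group contains \(\Ee_s^\flat\), and hence the
  exponential parts of \(M_0\). We conclude as in (2).
\end{proof}

\begin{example}
  For the Airy equation and the shift, \(G_0=\SL_2\). The two roots are the
  weights \(\pm\frac43x^{3/2}\), and they are not in \(\Omega_\infty^-\). So
  the generators of type (3) give \(R_0=G_0\), and \(N=0\). This agrees with
  the result of~\cite{DHW2} on this equation.

  For \(y=e^x\) and \(\ph=\frac32x\), the group \(G_1\) is a torus with
  character group \(\frac12\ZZ x\). With \(D=1\), this lattice meets
  \(\Ee_\infty^\flat\) in \(\ZZ x\). So the generators of type (4) give a group
  \(R_1\) of order \(2\), and~\eqref{eq:test} holds for \(n=1\). All relations
  follow from \((\sigma y)^2=y^3\).
\end{example}

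\section{Finiteness of the quotient}\label{fin}
This section is devoted to the proof of the following statement. Nothing in it
needs to be effective.

\begin{prop}\label{prop:B}
  The group \(R\) satisfies \textup{(B)}.
\end{prop}

The plan is to push \(R\) forward by a power of \(\tau\), until the quotient
has so little ramification that it can be described directly. This is allowed
by the next lemma.

\begin{lemma}\label{lem:push}
  Assume that \(\tau:\Gg\to\Gg\) is surjective. Let \(R'\) be a closed normal
  subgroup of \(\Gg\). If \(\Gg/\tau^cR'\) is algebraic for some \(c\), then so
  is \(\Gg/R'\).
\end{lemma}
\begin{proof}
  The map \(\tau^c\) induces a surjection \(\Gg/R'\to\Gg/\tau^cR'\). Its kernel
  is a quotient of \(\ker\tau^c\), which is a closed subgroup of \(\GL_m^c\).
\end{proof}

\point[Maps of degree one]\label{fin:one}
Assume \(d=1\). There are only finitely many \(j\ge0\) such that \(\ph^j\)
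sends a non-fixed point of \(S\) into \(S\). Likewise, there are only finitely
many \(j\ge0\) such that \(\sigma^j\) sends an element of some \(\Omega_s\)
with infinite orbit into \(\Omega_s\). Choose \(c\) larger than all these
integers, and put \(Q=\Gg/\tau^cR\). We claim the following.
\begin{enumerate}
  \item[(i)] The modules in \(\Rep Q\) are unramified at every point that is
    not fixed by \(\ph\).
  \item[(ii)] If \(H\) is an algebraic quotient of \(Q\) and \(s\) is a fixed
    point, then every weight of \(T_s\) on \(\Lie H\) has a finite orbit under
    \(\sigma\).
\end{enumerate}

For (i), it suffices to consider a non-fixed point \(p\in\Sigma\). By the
choice of \(c\), the point \(p'=\ph^{-c}(p)\) is not in \(O\). If \(\iota\) is
a place above \(p\), then \(c\) applications of Lemma~\ref{lem:lift} give a
place \(\iota'\) above \(p'\) with
\(\iota^*I_p=\tau^c(\iota'^*I_{p'})\subseteq\tau^cR\).

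For (ii), write \(H\) as a quotient of \(G_n/\tau^cR_{n+c}\) for some \(n\).
Let \(\xi\in\Lie G_n\) be a non-zero vector whose weight \(\chi\) has an
infinite orbit. Then \(\chi\in\sigma^i\Omega_s\) for some \(i\ge0\), so
\(\sigma^c\chi\notin\Omega_s^-\) by the choice of \(c\). As in the proof of
Proposition~\ref{prop:A}, \(\xi\) lifts along \(\tau^c\) to a vector of weight
\(\sigma^c\chi\), and this vector lies in \(\Lie R_{n+c}\). Hence \(\xi\) maps
to zero in \(\Lie H\).

By Lemma~\ref{lem:push}, it remains to show that \(Q\) is algebraic.

\point[Proof of~\ref{prop:B} for the shift]
We recall that a connection on \(\Aff^1\) whose slopes at \(\infty\) are at
most \(1\) is a direct sum of rank one connections with solutions
\(e^{\mu x}\). Indeed, let \(X\) be irreducible with slopes at most \(1\).
After twisting by some \(e^{\mu x}\), one slope is less than \(1\). The
irregularity, which is the sum of the slopes, is then less than the rank.
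Deligne's index formula~\cite[II.6.21]{De} reads
\begin{equation*}
  \dim H^0(\Aff^1,X)-\dim H^1(\Aff^1,X)
  =\operatorname{rank}X-\operatorname{irr}_\infty X .
\end{equation*}
So \(X\) has a non-zero horizontal section, and is trivial. Moreover, all
extensions between these rank one connections on \(\Aff^1\) split, because
\(\delta+\mu\) is surjective on \(k[x]\) for every \(\mu\in k\).

Let \(H\) be an algebraic quotient of \(Q\). By (i), its representations are
connections on \(\Aff^1\). Since \(\Aff^1\) is simply connected, \(H\) is
connected. By (ii) and~\ref{loc:fixed}, the adjoint representation has slopes
at most \(1\), so it is a sum of characters. Thus \(H\) modulo its centre is a
torus. Hence \(H\) is nilpotent, and is the product of a torus and a unipotent
group. The unipotent factor is trivial, since \(H\) has no quotient \(\Ga\), by
the splitting just noted.

So \(Q\) is diagonalisable. A character of \(Q\) is a rank one connection on
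\(\Aff^1\), and is determined by its exponential part at \(\infty\). The
character group of \(Q\) therefore embeds in \(\Lambda_\infty\). A power of
\(\sigma-1\) kills the exponential parts of \(M_0\), so \(\Lambda_\infty\) is
finitely generated. Hence \(Q\) is algebraic.\qed

\point[Proof of~\ref{prop:B} for a dilation]
Fix places above \(0\) and \(\infty\). We first show that the images of \(I_0\)
and \(I_\infty\) in \(Q\) are algebraic. Let \(s\in\{0,\infty\}\). Since
\(R\subseteq\tau^cR\), the generators of type (4) show that the character group
of the image of \(T_s\) is contained in \(\Lambda_s\cap\Ee_s^\flat\). The
elements of \(\Lambda_s\) involve finitely many monomials, and their
coefficients lie in a fixed number field. Each such coefficient \(u\) satisfies
\(|Du|_v\le1\) at every non-archimedean \(v\) with \(|\lambda|_v\ge1\). For
elements of \(\Lambda_s\cap\Ee_s^\flat\), the numbers \(Du\) are therefore
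algebraic integers. So this group is finitely generated.

If~\eqref{eq:formal} is a fundamental matrix for \(M_0\) at \(s\), then
\(\Phi(\lambda^nz)z^Je^{E(\lambda^nz)}\) is one for \(M_n\). Hence the weights
of \(\Hom(k/\ZZ,k^\times)\) on all the \(M_n\) lie in the group generated by
\(1/m!\) and the eigenvalues of \(J\). Together, these facts show that the
image of \(I_s\) in \(Q\) is algebraic.

Now let \(H\) be an algebraic quotient of \(Q\), and denote images in \(H\) by
a bar. By (ii), the tori \(\bar T_0\) and \(\bar T_\infty\) centralise
\(H^\circ\). Let \(T\subseteq H^\circ\) be the closed normal subgroup of \(H\)
that they generate. By (i), the representations of \(H/T\) are connections on
\(\Gm\) that are regular at \(0\) and \(\infty\). Restriction to either end is
an equivalence from the category of such connections to the category of
regular modules over \(k((z))\). So both \(\bar I_0\) and \(\bar I_\infty\) map
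onto \(H/T\).

In particular \(H=H^\circ\bar I_s\). As \(\bar I_s\) normalises \(\bar T_s\),
both tori are normal in \(H\). Thus \(T=\bar T_0\bar T_\infty\), and
\(H=\bar T_\infty\bar I_0\). Passing to the limit, the image of \(T_\infty\) is
normal in \(Q\), and \(I_0\) maps onto the quotient. So \(Q\) is an extension
of two algebraic groups.\qed

\point[Maps of higher degree]
Assume \(d\ge2\). For a finite set \(B\subseteq\PP^1(k)\) and a real number
\(b\ge0\), let \(\Dd(B,b)\) be the Tannakian subcategory of \(\Cc\) formed by
the modules that are unramified outside \(B\) and have all slopes at most
\(b\). By Definition~\ref{def:R}, \(\Rep(\Gg/R)=\Dd(O\cap\Sigma,a)\). The
remaining case of Proposition~\ref{prop:B} is thus contained in the following
statement.

\begin{prop}\label{prop:high}
  If \(d\ge2\), the Tannaka group of \(\Dd(B,b)\) is algebraic, for all \(B\)
  and \(b\).
\end{prop}

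The proof has three steps.

\subpoint[Reduction to surjective \(\tau\)]
By Lemma~\ref{lem:dcc}, the group \(\Gg'=\tau^j\Gg\) is independent of \(j\)
for large \(j\). Its fixed field is \(K'=\{f\in L:\sigma^jf\in K\}\). This
field is stable under \(\sigma\), and \(\sigma^j\) maps it onto a field between
\(\sigma^jK\) and \(K\). So \(K'/K\) is finite, and \(K'=k(y)\) by L\"uroth's
theorem. Write \(x=\beta(y)\) and \(\sigma y=\psi(y)\). Then
\(\beta\circ\psi=\ph\circ\beta\), so \(\psi\) has degree \(d\).

With the derivation \(d/dy\), the field \(L\) is a \(\sigma\)-Picard--Vessiot
extension of \(K'\) for the pulled back system. Its group is \(\Gg'\), on which
\(\tau\) is surjective. The functor \(\beta^*\) sends \(\Dd(B,b)\) into the
category \(\Dd(\beta^{-1}B,b\deg\beta)\) of the new system, and \(\Gg'\) has
finite index in \(\Gg\). It therefore suffices to treat the new system, and we
assume from now on that \(\tau\) is surjective.

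\subpoint[Reduction to a category stable under \(\ph^*\)]
Let \(O'\) be the smallest set that contains \(B\) and the critical values of
\(\ph\), and satisfies \(\ph(O')\subseteq O'\). A preimage of a point outside
\(O'\) is again outside \(O'\), and is not critical. Replacing \(B\) by the
finite set \(O'\cap\Sigma\) can only enlarge \(\Dd(B,b)\), so we assume
\(B=O'\cap\Sigma\). Put
\begin{equation*}
  \Dd_c=\{X\in\Cc:(\ph^c)^*X\in\Dd(B,b)\}.
\end{equation*}
If \(\Dd(B,b)=\Rep(\Gg/R')\), then \(\Dd_c=\Rep(\Gg/\tau^cR')\). By
Lemma~\ref{lem:push}, it suffices to show that some \(\Dd_c\) has an algebraic
Tannaka group.

We claim that for large \(c\) the category \(\Dd_c\) is independent of \(c\),
and its objects are regular everywhere and unramified outside \(B\). A module
\(X\in\Cc\) lies in \(\Dd_c\) if and only if two conditions hold for every
point \(p\) and every \(p'\in\ph^{-c}(p)\). Writing \(e\) for the local degree
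of \(\ph^c\) at \(p'\), they are:
\begin{enumerate}
  \item[(a)] if \(p'\notin O'\), then \(I_p\) acts on \(X\) through the Galois
    group of \(k((z^{1/e}))\) over \(k((z))\);
  \item[(b)] the slopes of \(X\) at \(p\) are at most \(b/e\).
\end{enumerate}
We examine the three kinds of points \(p\).

Let \(p\notin B\). If \(p\notin\Sigma\), then \(X\) is unramified at \(p\). If
\(p\notin O'\), then \(p'\notin O'\) and \(e=1\). In both cases the conditions
amount to \(X\) being unramified at \(p\), whatever \(c\) is.

Let \(p\in B\) have an infinite backward orbit. This orbit lies in \(\Sigma\),
so it is not contained in \(O'\). For large \(c\), the set
\(\ph^{-c}(p)\setminus O'\) is therefore non-empty. Let \(\mu_c(p)\) be the
greatest common divisor of the local degrees of \(\ph^c\) on this set.
Condition (a) says that \(I_p\) acts through the Galois group of
\(k((z^{1/\mu_c(p)}))\). This implies regularity, and hence (b). Since
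\(\mu_{c+1}(p)\) divides \(\mu_c(p)\), the condition is eventually independent
of \(c\).

Let \(p\in B\) have a finite backward orbit. Such a point is
exceptional~\cite[\S4]{Mi}: it has a single preimage \(p'\) under \(\ph^c\),
with \(e=d^c\), and \(p'\) is itself a critical value. So (a) is vacuous.
By~\ref{loc:univ}, all slopes of objects of \(\Cc\) lie in \(\frac1{m!}\ZZ\).
Once \(d^c>b\,m!\), condition (b) says exactly that \(X\) is regular at \(p\).

Since \(B\) is finite, the claim follows. Let \(\Dd\) be the eventual value of
\(\Dd_c\). It is stable under \(\ph^*\), because \(X\in\Dd_{c+1}\) implies
\(\ph^*X\in\Dd_c\).

\subpoint[The orbifold]\label{fin:orb}
For \(X\in\Dd\), the subgroup of \(\Gg\) that acts trivially on all the modules
\((\ph^n)^*X\) is closed and stable under \(\tau\). By Lemma~\ref{lem:dcc}, we
may choose \(X\) so that this subgroup is minimal. Considering direct sums, we
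see that \(\Dd\) is then generated by the modules \(X_n=(\ph^n)^*X\).

Embed \(k\) in \(\CC\). For \(p\in\PP^1(\CC)\), let
\(\nu(p)\in\{1,2,\dots,\infty\}\) be the least common multiple of the orders of
the local monodromies of the \(X_n\) at \(p\). Then \(\nu(p)=1\) outside \(B\).
Let \(e_p\) be the local degree of \(\ph\) at \(p\). The local monodromy of
\(X_{n+1}\) at \(p\) is the \(e_p\)-th power of that of \(X_n\) at \(\ph(p)\).
Hence
\begin{equation}\label{eq:orb}
  \nu(\ph(p))\ \text{ divides }\ e_p\,\nu(p),
\end{equation}
with the convention that everything divides \(\infty\), and \(\infty\) divides
only itself. Put \(\kappa=-2+\sum_p(1-1/\nu(p))\). The Riemann--Hurwitz formula
and~\eqref{eq:orb} give
\begin{equation*}
  \kappa-d\kappa=\sum_p\Bigl(\frac{e_p}{\nu(\ph(p))}-\frac1{\nu(p)}\Bigr)\ge0 .
\end{equation*}
Thus \(\kappa\le0\).

Let \(\Gamma\) be the quotient of \(\pi_1(\PP^1(\CC)\setminus B)\) by the
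\(\nu(p)\)-th powers of the loops around the points \(p\) with \(\nu(p)\)
finite. This is the fundamental group of an orbifold of Euler characteristic
\(-\kappa\ge0\). By the classification of such orbifolds, it has a normal
subgroup of finite index, say \(h\), that is free abelian of rank at most
\(2\). By~\eqref{eq:orb}, \(\ph\) induces an endomorphism \(\ph_*\) of
\(\Gamma\), after a choice of path between base points. If \(\rho\) is the
monodromy representation of \(X\), then that of \(X_n\) is isomorphic to
\(\rho\ph_*^n\). By Schlesinger's density theorem~\cite[Theorem~5.8]{PS}, the
Tannaka group of \(\Dd\) becomes, over \(\CC\), the Zariski closure of the
image of \(\Gamma\) under \((\rho\ph_*^n)_{n\ge0}\).

Let \(\Gamma_0\) be the subgroup generated by all \(h\)-th powers in
\(\Gamma\). It is free abelian of rank at most \(2\), has finite index, and is
stable under \(\ph_*\). So there are integers \(u,w\) such that
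\(\ph_*^2=u\ph_*+w\) on \(\Gamma_0\). The sequences \((g_n)\) in the image of
\(\Gamma_0\) then satisfy
\begin{equation*}
  g_{n+2}=g_{n+1}^ug_n^w\qquad(n\ge0).
\end{equation*}
These equations also hold on the Zariski closure of the image, which therefore
embeds in the product of the first two factors. This closure has finite index
in the Tannaka group of \(\Dd\). Propositions~\ref{prop:high}
and~\ref{prop:B} are proved.\qed

\section{The algorithm}\label{alg}
It remains to compute \(\pp_n\), \(G_n\) and \(R_n\) for a given \(n\). We use
the usual algorithms for algebraic numbers and polynomial ideals, and two
results on differential systems over \(\Qb(x)\). First, the differential Galois
group of a given system is computable~\cite{Hr,Fe}; we need only its dimension
and its number of components. Second, a formal fundamental
matrix~\eqref{eq:formal} at a given point is computable, with \(\Phi\) to any
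prescribed order (\cite{Ba}, \cite[Ch.~3]{PS}).

\point[The ideals and the groups]\label{alg:ideal}
Following the existence proof in~\cite{DHW1}, we construct maximal
\(\delta\)-ideals \(\pp_n\subseteq P_n\) such that \(\pp_{n+1}\) contains
\(\pp_n\) and \(\sigma\pp_n\). We start with \(P_{-1}=K\) and \(\pp_{-1}=0\),
and write \(\bar P_n=P_n/\pp_n\).

Suppose that \(\pp_n\) has been constructed, where \(n\ge0\). The rings
\(\bar P_{n-1}\) and \(\bar P_n\) are simple \(\delta\)-rings, hence domains.
The natural map and \(\sigma\) are both injections \(\bar P_{n-1}\to\bar P_n\),
as their kernels are \(\delta\)-ideals. Form
\(\bar P_n\otimes_{\bar P_{n-1}}\bar P_n\), using \(\sigma\) for the left factor
and the natural map for the right one. This ring is non-zero, since it maps to
the corresponding tensor product of fraction fields. Send \(P_n\) to the left
factor and \(Z_{n+1}\) to \(1\otimes Z_n\). The resulting homomorphism from
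\(P_{n+1}\) kills \(\pp_n\) and \(\sigma\pp_n\). So these generate a proper
\(\delta\)-ideal, and \(\pp_{n+1}\) exists. For any sequence of choices, the
fraction field of \(\bigcup_n\bar P_n\) is a \(\sigma\)-Picard--Vessiot
extension.

To find \(\pp_n\), compute the dimension and the number of components of the
Galois group of \(M_0\oplus\dots\oplus M_n\). Enumerate the ideals of \(P_n\)
that contain \(\pp_{n-1}\) and \(\sigma\pp_{n-1}\). Stop at the first radical
\(\delta\)-ideal whose zero set over \(\overline K\) has this dimension and this
number of irreducible components. A maximal \(\delta\)-ideal passes the test, by
the torsor theorem. Conversely, an ideal that passes has the same zero set as
any maximal \(\delta\)-ideal containing it, and so is maximal. The group
\(G_n\) is then computed as the stabiliser of \(\pp_n\) under the substitutions
\(Z_i\mapsto Z_ig_i\).

\point[The local subgroups]
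Only the finitely many points \(s\in\bigcup_{i\le n}\ph^{-i}(S)\) contribute to
\(R_n\). At such a point, compute formal fundamental matrices
\(\hat Y_0,\dots,\hat Y_n\) for \(A_0,\dots,A_n\). Enumerate the tuples
\((U_i)\in\GL_m(k)^{n+1}\) until \((\hat Y_iU_i)\) is a zero of \(\pp_n\). Such
a tuple exists, and it describes the restriction to \(L_n\) of a place above
\(s\).

The required zero test is effective. After clearing denominators, the value of
a generator of \(\pp_n\) is a finite sum of terms
\(f(z)z^\alpha(\log z)^je^\chi\), where the factors
\(z^\alpha(\log z)^je^\chi\) are linearly independent over the Puiseux series.
Each \(f\) is a polynomial in the entries of the matrices \(\Phi\) and in
\(z^{\pm1/b}\), for a known integer \(b\). So we can compute its coefficients,
and a linear differential equation that it satisfies. It vanishes if and only
if its coefficients vanish up to the largest rational root of the indicial
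polynomial.

The images of \(I_s\) and \(T_s\) in \(G_n\) are now read off from the matrices
\(J\) and \(E\), by computing \(\ZZ\)-linear relations among algebraic numbers.
The same goes for the weight spaces of \(\Lie G_n\). Let \(\Lambda\) be the
lattice generated by the exponential parts of \(M_0,\dots,M_n\) at \(s\). The
generators of types (2) and (4) are the annihilators in
\(\Hom(\Lambda,k^\times)\) of two sublattices. The first is defined by the
vanishing of some coefficients, and the second by valuation conditions at
finitely many primes of a number field. Both are computable.

\point[The orbits]
We must decide whether \(s\in O\), and whether a weight \(\chi\) lies in
\(\Omega_s^-\).

If \(d\ge2\), the logarithmic height satisfies \(h(\ph(p))\ge2h(p)-c_0\) for a
computable \(c_0\). Follow the orbit of each point of \(S\cup C\) until it
repeats, or its height exceeds both \(c_0\) and \(h(s)\). By Northcott's
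theorem one of these happens, and in the second case the later points all have
height greater than \(h(s)\).

For a dilation, both questions reduce to equations \(u^j=w\) in an unknown
integer \(j\ge1\), where \(u\in k^\times\) is not a root of unity. Then
\(jh(u)=h(w)\) bounds \(j\). For the shift, the first question is immediate.
For the second, an element \(\chi\) of degree at most \(1\) is fixed by
\(\sigma\). If \(\chi\) has leading term \(ux^r\) with \(r>1\), then
\(\sigma^j\chi-\chi\) has leading term \(jrux^{r-1}\). So an equation
\(\sigma^j\chi=\omega\) leaves at most one value of \(j\) to check.

\point[The normal closure]
The group \(R_n\) is the normal closure in \(G_n\) of finitely many known
closed subgroups: it suffices to take one place above each point, and a basis
of each relevant weight space. Let \(W\) be the union of the conjugates of
these subgroups. It is a constructible set. We compute the closures of the
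product sets \(W^j\) until two consecutive ones agree. The result is \(R_n\).

To see that this stops, let \(H\) be the group generated by the conjugates of
the identity components of the given subgroups, and by the sets
\(\{[w,g]:g\in G_n^\circ\}\) for \(w\in W\). These are irreducible
constructible sets containing \(1\). By~\cite[Proposition~2.2]{Bo}, \(H\) is a
closed normal subgroup contained in some \(W^j\). The image of \(W\) in
\(G_n/H\) is finite, is stable under conjugation, and consists of elements of
finite order. By Dietzmann's lemma, it generates a finite group. Hence
\(R_n=W^j\) for some \(j\).

\point[Proof of Theorem~\ref{thm:main}]\label{alg:proof}
Determine which case of~\ref{stop:not} holds, and make the change of variable.
For \(n=0,1,2,\dots\), compute \(\pp_n\), \(G_n\) and \(R_n\) as above, and
test the inclusion~\eqref{eq:test}. By Propositions~\ref{prop:A},
\ref{prop:B} and~\ref{prop:test}, the test succeeds for some \(n\), and then
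\(n\ge N\). The memory \(N\) is the least \(j\) with \(V_j=V_n\). Undo the
change of variable. By Lemma~\ref{lem:markov}, generators of \(\pp_N\) give the
relations required in (2), and the condition
\((g,\sigma g,\dots,\sigma^Ng)\in G_N\) defines the \(\sigma\)-Galois
group.\qed

\end{document}
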